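\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Arg}{Arg}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Winding numbers of percolation arms in 2D:\\ a proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Condition the exploration path of critical site percolation on the triangular lattice of mesh $\eta$ to visit the center of the unit disc. Yao proved that its winding number has variance $(3/2+o(1))\log(1/\eta)$ and satisfies a CLT, confirming a prediction of Wieland and Wilson. We give a short proof. At a positive fraction of the scales, the configuration inside a disc can be reflected without destroying the arms. The winding number is therefore, up to an error bounded in $L^4$, a sum of terms with independent fair signs. What remains is a law of large numbers for the squares of these terms, and it follows from a comparison with SLE$_6$ in which constant factors may be lost. The proof uses no coupling of conditioned measures and no earlier result on winding numbers. It also covers the 2-arm incipient infinite cluster.
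\end{abstract}

\section{Introduction}

In critical planar percolation, two arms of opposite colors cannot cross, so they turn around their starting point by almost the same angle. Wieland and Wilson \cite{WW} predicted that the variance of this angle over $L$ logarithmic scales is asymptotic to $3L/2$. This is the case $\kappa=6$, $k=2$ of their formula $\kappa L/k^2$ for $k$ strands. Beffara and Nolin \cite{BN} expected the angle to satisfy a CLT. The rigorous results closest to this paper are the following.

\begin{itemize}
\item \emph{Winding of SLE.} Schramm \cite{Sch} compared the winding of radial SLE$_\kappa$ with its driving function and obtained the rate $\kappa$. Aru \cite{Aru} obtained the rate $\kappa/4$, for a related notion of winding, when chordal SLE$_\kappa$ is conditioned to come close to a point.
\item \emph{A CLT with unidentified variance.} Yao \cite{Y1} proved a CLT for alternating arms, with variance of order $L$. The proof builds a martingale from a sequence of circuits and controls it with the strong separation lemma and the coupling of Garban, Pete and Schramm \cite{GPS}.
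\item \emph{The constant $3/2$.} Yao \cite{Y2} then settled the 2-arm case. That proof adapts the variance bound and the CLT of \cite{Y1}. It shows that the conditioned path converges to two-sided radial SLE$_6$, using the sharp Green's function estimate of Lawler and Rezaei. It also uses an escape estimate for two-sided radial SLE, and further couplings to decorrelate the scales.
\end{itemize}

We reprove the winding theorem of \cite{Y2} without these tools. Our inputs are the classical crossing and arm estimates, the convergence of the unconditioned exploration path to SLE$_6$, and the locality of SLE$_6$.

Section \ref{s11} fixes notation, and Section \ref{s12} states the results and outlines the argument. Section \ref{s2} lists the quoted facts and constructs two-colored circuits. Section \ref{s3} contains the reflection argument. Section \ref{s4} identifies the constant and finishes the proofs.

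\subsection{The model and notation}\label{s11}

Let $\mathbb{T}$ be the triangular lattice with sites $\mathbb{Z}+e^{\ii\pi/3}\mathbb{Z}$. Under $P$, the sites of $\eta\mathbb{T}$, or equivalently the hexagons centered at them, are independently blue or yellow with probability $1/2$. We view lattice paths also as polygonal curves. A \emph{walk} is a path that may repeat sites. Monochromatic paths never use the site $0$, and an \emph{arm from the origin} is a monochromatic path starting at a neighbor of $0$. Put
\[
\D_r=\{|z|<r\},\quad \D=\D_1,\quad A(a,b)=\{a\le |z|\le b\},\quad
\Lambda_\pm=\{\pm\operatorname{Im}z\ge|\operatorname{Re}z|\}.
\]
A \emph{crossing} of an annulus is a path in it whose ends are adjacent to its inside and to its outside. The \emph{winding number} $\theta(\lambda)$ of a curve $\lambda$ avoiding $0$ is the increment of a continuous argument along $\lambda$.

Let $\D^\eta$ be the largest simply connected set of hexagons in $\D$ that is surrounded by a circuit. Split this circuit next to $1$ and $-1$, and color the upper part blue and the lower part yellow. We call these parts the \emph{blue} and \emph{yellow boundary}. The \emph{exploration path} $\gamma=\gamma^\eta$ runs along hexagon edges from $1$ to $-1$, with the cluster of the blue boundary on its right and that of the yellow boundary on its left.

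Let $\cA$ be the event that $\gamma$ touches the hexagon at $0$. Equivalently, there are a blue arm from the origin to the blue boundary and a yellow arm from the origin to the yellow boundary. On $\cA$, let $T$ be the first touching time and set $\theta_\eta=\theta(\gamma[0,T])$. We write $\bP=P[\,\cdot\mid\cA]$. The symbols $\bE$ and $\|\cdot\|_p$ refer to $\bP$.

Let $\cA_2(\eta,R)$ be the event that there are arms of both colors from the origin to $\partial\D_R$. The \emph{2-arm incipient infinite cluster measure} $\nu_2^\eta$ is the weak limit of $P[\,\cdot\mid\cA_2(\eta,R)]$ as $R\to\infty$; see \cite{DS}. The letters $c,C$ denote positive absolute constants whose values may vary.

\subsection{Main results}\label{s12}

\subsubsection{Winding numbers of the arms}

The following statements are Theorem 1.5 and Corollary 1.6 of \cite{Y2}.

\begin{theorem}\label{main}
Under $\bP$, as $\eta\to0$,
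\[
\Var[\theta_\eta]=\Big(\frac32+o(1)\Big)\log\frac1\eta
\qquad\text{and}\qquad
\frac{\theta_\eta}{\sqrt{\frac32\log(1/\eta)}}\to_d N(0,1).
\]
\end{theorem}

\begin{corollary}\label{cor}
Under $P[\,\cdot\mid\cA_2(\eta,1)]$ and under $\nu_2^\eta$, both conclusions hold for the winding number of a blue arm from the origin to $\partial\D^\eta$, chosen by any deterministic rule.
\end{corollary}

\begin{remark}
A separate part of \cite{Y2} constructs scaling limits of incipient infinite clusters. It plays no role in the winding theorem, and we do not revisit it.
\end{remark}

\subsubsection{Ideas of the proofs}

\emph{Signs.} Reflecting the colors inside a disc centered at $0$ preserves $P$ and reverses the winding inside the disc. We define a local event, invariant under all the reflections we use, on which the reflection also preserves $\cA$. This event occurs frequently under $\bP$. The windings between its successive occurrences then have exactly independent signs, however their absolute values depend on each other.

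\emph{Squares.} For a sum with independent signs, both the variance asymptotics and the CLT follow from a law of large numbers for the squares. Such a law only says that certain events are unlikely, so it survives a change of measure with bounded density. Quasi-multiplicativity provides a bounded density, and so we never need the limit of the conditioned path.

Several ingredients have predecessors. Our good circuits are a variant of the faces of \cite{GPS,Y1,Y2}. A reflection of the whole configuration is used in \cite{Y2} to bound the mean winding. Reflections of part of a configuration that reverse a winding appear, for a different purpose, in Zhou's preprint \cite{Zh}. Bounding a winding by a number of disjoint crossings goes back to \cite{BN}, and conditioning a sign-invariant sequence on its absolute values is classical \cite{Be}. Lemma \ref{frequent} includes a separation statement for two arms, which we prove directly. Far more general ones are in \cite{GPS,DS} and in recent work of Gassmann, Manolescu and Mohanarangan \cite{GMM}, who also glue paths to an exposed side of an interface. In Section \ref{s41}, the martingale comes from \cite{LSW}, and the Girsanov computation giving $3/2$ is the one used in \cite{Y2}.

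\section{Preliminary definitions and results}\label{s2}

\subsection{Standard tools}

We use the Harris--FKG, BK and Reimer inequalities, together with the following published facts. Let $\alpha(a,b)$ be the probability that $A(a,b)$ has crossings of both colors. We put $\alpha(a,b)=1$ if $a\ge b$.

\begin{enumerate}
\item \emph{RSW} (see \cite{Gr,No}). Fix $\epsilon,L>0$. If $r/\eta$ is large and $\lambda$ is a curve of length at most $Lr$, then with probability at least $c(\epsilon,L)>0$ there is a blue walk within uniform distance $\epsilon r$ of $\lambda$, closed if $\lambda$ is closed. We say that the walk \emph{follows} $\lambda$. Also, $\alpha(a,b)\le C(a/b)^c$ for $\eta\le a\le b$.

\item \emph{Quasi-multiplicativity and extendability} (\cite{Ke}; see \cite[Section 4]{No}). For $\eta\le a\le b\le d$,
\[
\alpha(a,2a)\ge c,\qquad \alpha(a,b)\,\alpha(b,d)\le C\alpha(a,d).
\]
Let $\mathcal I(r)$ be the event that there are a blue and a yellow arm from the origin to $\partial\D_{2r}$ whose sites outside $\D_{r/2}$ lie in $\Lambda_+$ and $\Lambda_-$, respectively. If $r/\eta$ is large, then
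\begin{equation}\label{ext}
P[\mathcal I(r)]\ge c\,\alpha(\eta,r).
\end{equation}

\item \emph{Convergence} (\cite{Sm}; \cite[Theorem 5]{CN}). Under $P$, the path $\gamma^\eta$ converges in law to chordal SLE$_6$ from $1$ to $-1$ in $\D$, for the uniform distance modulo reparametrization.

\item \emph{Locality} (\cite[Section 4]{LSW}). Up to a time change, and until it disconnects $0$ from $-1$, this chordal SLE$_6$ is a radial SLE$_6$ from $1$ to $0$.
\end{enumerate}

By (\ref{ext}) with $r=1/2$, we have $P[\cA]\ge c\,\alpha(\eta,1)$. Suppose that an event $F$ is determined by the sites in $A(a,b)$, where $\eta\le a<b\le1$. Independence gives $P[F\cap\cA]\le\alpha(\eta,a/2)P[F]\alpha(2b,1/2)$. By quasi-multiplicativity,
\begin{equation}\label{dom}
\bP[F]\le C\,\frac{P[F]}{\alpha(a,b)}.
\end{equation}

We also use one topological fact. If two disjoint curves in an annulus both run from the outer to the inner boundary, then their winding numbers differ by at most $2\pi$. Indeed, in the universal cover, disjoint lifts have their endpoints in the same order on the two boundary lines.

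\subsection{Good circuits}

A \emph{2-circuit} is a circuit around $0$ made of one blue arc and one yellow arc. It is \emph{good} if the blue arc avoids $\Lambda_-$ and the yellow arc avoids $\Lambda_+$. A monochromatic path that crosses a 2-circuit meets the arc of its own color. An interface can cross it only at the two places where the arcs meet.

\begin{lemma}\label{circ}
If $r/\eta$ is large, each of $A(r,2r)$ and $A(4r,5r)$ contains a good circuit with $P$-probability at least $c$.
\end{lemma}

\begin{proof}
The imaginary axis cuts the annulus into two halves. Let $\Gamma_1,\Gamma_2$ be the blue crossings of these halves that are closest to the negative imaginary axis. Let $\mathcal U$ be the closed region between them that meets this half-axis. Let $F$ be the event that $\Gamma_1,\Gamma_2$ exist and avoid $\Lambda_+\cup\Lambda_-$, and that some connected yellow subset of $\mathcal U$ contains a crossing of each half.

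By RSW and FKG, $P[F]\ge c$. Indeed, it suffices that each half has a blue crossing between the real axis and $\Lambda_+$ and a yellow crossing between the real axis and $\Lambda_-$, and that a yellow path in the lower half of the annulus joins the two yellow crossings.

Given $F$, $\mathcal U$ and the colors in $\mathcal U$, the remaining sites are unbiased. So with probability at least $c$, a blue path in the rest of the annulus joins a site of $\Gamma_1$ to a site of $\Gamma_2$. By extremality, each of these two sites has a neighbor that is joined to the negative imaginary axis by a yellow path in its half of $\mathcal U$. That path meets the yellow crossing of the same half. Hence a yellow path in $\mathcal U$ joins the two neighbors, and it completes a good circuit.
\end{proof}

\section{Reflections of the configuration}\label{s3}

Let $\rho_j=100^{-j}$ and $r_j=\rho_j/3$. Let $n$ be the largest integer with $r_n\ge K\eta$, where $K$ is an absolute constant large enough for the RSW constructions below. With $v=\frac32\log100$, we have
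\begin{equation}\label{nv}
nv=\tfrac32\log(1/\eta)+O(1).
\end{equation}

\subsection{Mirror scales}

For a configuration $\omega$ and $1\le j\le n$, define $\sigma_j\omega(z)=\omega(-\bar z)$ if $|z|<\rho_j$, and $\sigma_j\omega(z)=\omega(z)$ otherwise. The maps $\sigma_j$ are commuting involutions that preserve $P$. We call $j$ a \emph{mirror scale} of $\omega$ if the following two conditions hold.
\begin{itemize}
\item[(M1)] Each of $A(r_j,2r_j)$ and $A(4r_j,5r_j)$ contains a good circuit. We call these \emph{inner} and \emph{outer} circuits.
\item[(M2)] Both in $\omega$ and in $\sigma_j\omega$, the annulus $A(r_j,5r_j)$ has a blue crossing in $\Lambda_+$ and a yellow crossing in $\Lambda_-$.
\end{itemize}
Let $J(\omega)\subset\{1,\dots,n\}$ be the set of mirror scales.

\begin{lemma}\label{inv}
For every $k$ we have $J(\sigma_k\omega)=J(\omega)$. If $\omega\in\cA$ and $k\in J(\omega)$, then $\sigma_k\omega\in\cA$.
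\end{lemma}

\begin{proof}
On $A(r_j,5r_j)$, the map $\sigma_k$ is the identity if $k>j$, and it is a reflection preserving both cones if $k<j$. If $k=j$, it reflects the inner circuits, fixes the outer ones, and exchanges the two configurations in (M2). This proves the first claim.

For the second, take an arm of either color. Its part from the origin to its first visit to an inner circuit is reflected together with that circuit. Its part after its last visit to an outer circuit is unchanged. In $\sigma_k\omega$, a crossing given by (M2) joins the arcs of this color in the two circuits.
\end{proof}

\begin{lemma}\label{frequent}
If $1\le j\le n$ and $F$ is determined by the sites outside $\D_{50r_j}$, then $\bP[F\cap\{j\in J\}]\ge c\,\bP[F]$. Consequently, for any $k$ consecutive integers in $\{1,\dots,n\}$,
\begin{equation}\label{gap}
\bP[\text{none of them is in }J]\le Ce^{-ck}.
\end{equation}
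\end{lemma}

\begin{proof}
The events $\{i\in J\}$ with $i<j$ are determined by the sites outside $\D_{50r_j}$, so (\ref{gap}) follows from the first claim by induction. To prove the first claim, we show that one of the two colors can be attached to the explored boundary at constant cost. The connection of the other color is then a monotone event, to which FKG applies. We measure lengths in units of $r_j$.

\emph{The unexplored domain.} Run $\gamma$ until it first touches a hexagon centered in $\D_{20}$, as it must on $\cA$. Let $x$ be its tip. Let $P'$ be $P$ conditioned on this piece of $\gamma$ and on all colors outside $\D_{50}$. It suffices to prove that $P'[\cA\cap\{j\in J\}]\ge cP'[\cA]$.

Remove from $\D^\eta$ the hexagons having an edge on the explored piece, and let $\Omega$ be the remaining component that contains $0$. It is a Jordan domain containing $\D_{19.5}$, and its sites in $\D_{50}$ are independent and unbiased under $P'$. Its boundary consists of a \emph{blue side} and a \emph{yellow side}, bordered by hexagons connected to the boundary of the same color. The point $x$ is one of the two points where these sides meet.

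For $1\le s\le8$, let $p_s$ be the point of $[0,x]$ at distance $s$ from $x$. Let $\ell_s$ be the arc of $\Omega\cap\{|z-x|=s\}$ that contains $p_s$. It is a crosscut separating $x$ from $0$. Let $\Omega_s$ be the component of $\Omega\setminus\ell_s$ that does not contain $0$. These domains increase with $s$.

The segment $[p_6,p_8]$ cuts $\Omega_8\setminus\overline{\Omega}_6$ into two halves. They meet $\partial\Omega$ in two disjoint arcs, neither of which contains $x$. Since $\partial\Omega$ has only one other color change, one half, call it $G$, meets $\partial\Omega$ in a monochromatic arc. We assume that this arc is yellow. Otherwise, exchange the two colors and the two cones in what follows.

\emph{A necessary event.} Let $\mathcal E$ be the event that the blue side either meets $\overline{\ell}_4$ or is joined to $\ell_4$ by a blue path in $\Omega_5$. If the blue side misses $\overline{\ell}_4$, then it lies in $\partial\Omega_4$, and a blue arm from the origin must cross $\ell_4$ to reach it. So $\cA\subset\mathcal E$. Since $\Omega_5$ is disjoint from $\D_{14}$, independence gives
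\begin{equation}\label{up}
P'[\cA]\le P'[\mathcal E]\,\alpha_j,
\end{equation}
where $\alpha_j$ denotes $\alpha(\eta,r_j)$ in the original units.

\emph{Two corridors.} Let $q$ be the point of $\ell_7\cap G$ that is seen from $x$ at angle $\pi/4$ from $p_7$. Draw curves $\lambda_+$ and $\lambda_-$ as follows. They run along the imaginary axis from $\pm3\ii$ to $\pm7\ii$. They cross $A(7,10)$ with bounded length and at distance at least $c$ from each other. They then go radially outward to $p_1$ and to $q$, respectively. From $q$, the curve $\lambda_-$ continues along $\{|z-x|=7\}$, away from $p_7$, for three quarters of a turn. All of $\lambda_-$ is at distance at least $7$ from $x$. We follow these curves with a small fixed precision. Consider the events
\begin{itemize}
\item[(a)] a blue path joins the two arcs in which $\Omega_4\setminus\overline\Omega_2$ meets $\partial\Omega$, inside that domain;
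\item[(b)] a blue walk follows $\lambda_+$;
\item[(c)] some walk that follows $\lambda_-$ is yellow until it first leaves $\Omega$.
\end{itemize}
Each has $P'$-probability at least $c$. To see this, give the sites outside $\Omega$ fresh independent colors and apply RSW. For (a), use a blue circuit around $x$ in $\{2<|z-x|<4\}$.

The walk in (c) does leave $\Omega$. Otherwise we could close its circular part with the missing quarter circle, which lies in $\D_{17}$, and obtain a loop in $\Omega$ around $x\notin\Omega$. Between $q$ and its exit the walk avoids $\ell_6$, $\ell_8$ and $[p_6,p_8]$, so it stays in $G$. It therefore exits through the yellow side.

The path in (a) separates $x$ and $p_1$ from $\ell_4$ and $0$. So it meets the walk in (b), and on $\mathcal E$ it is connected to the blue side.

\emph{Gluing.} Suppose that $\mathcal E$, (a), (b), (c), (M1), (M2) and $\mathcal I(r_j)$ all hold. The arms from the origin meet an inner circuit. The crossings in (M2) join it to an outer circuit. The walks in (b) and (c) join that circuit to the two sides of $\partial\Omega$. Thus $\cA\cap\{j\in J\}$ occurs.

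Let $\mathsf B$ consist of the sites in $\Omega_5$, those near $\lambda_+$, and those in $\Lambda_+\cap A(1/2,5)$. Let $\mathsf Y$ consist of the sites of $\Omega\setminus\Omega_6$ near $\lambda_-$, and those in $\Lambda_-\cap A(1/2,5)$. These two sets are disjoint. Every event in our list is preserved when a site of $\mathsf B$ is turned blue or a site of $\mathsf Y$ is turned yellow. So FKG applies conditionally on the sites outside $\mathsf B\cup\mathsf Y$. Only $\mathcal I(r_j)$ and the two circuit events depend on those sites. They do so through the disjoint regions $\D_{1/2}$, $A(1,2)$ and $A(4,5)$, so their conditional probabilities are independent.

Hence the probability of the intersection is at least the product of the probabilities. Each of the four crossings in (M2) has probability at least $c$ by RSW. With Lemma \ref{circ} and (\ref{ext}), we obtain
\[
P'[\cA\cap\{j\in J\}]\ge c\,P'[\mathcal E]\,\alpha_j .
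\]
Comparing this with (\ref{up}) completes the proof.
\end{proof}

\subsection{Sign symmetry of the winding}

For $1\le j\le n$, let $\tau_j$ be the first time that $\gamma$ hits $\partial\D_{\rho_j}$. Put $\tau_0=0$, $\tau_{n+1}=T$ and $X_j=\theta(\gamma[0,\tau_j])$.

\begin{proposition}\label{signs}
Under $\bP$ there are random variables $\xi_1,\dots,\xi_n$ whose joint law is invariant under every change of signs, and whose partial sums $S_j=\xi_1+\dots+\xi_j$ satisfy
\[
\max_{j\le n}\|\xi_j\|_4\le C,\qquad \max_{j\le n}\|X_j-S_j\|_4\le C,\qquad \|\theta_\eta-S_n\|_4\le C.
\]
\end{proposition}

\begin{proof}
\emph{Definition and symmetry.} Let $\mathcal C$ be the blue cluster of the blue boundary. The yellow arm prevents blue loops from winding around $0$, so $\arg(z/\ii)$ has a continuous branch $\varphi$ on $\mathcal C$. Let $j\in J$. The blue arcs of all inner and outer circuits at scale $j$, together with a blue crossing from (M2), form a connected subset of $\mathcal C$ that avoids the negative imaginary axis. On this set,
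\[
\varphi(z)=\Arg(z/\ii)+H_j\quad\text{for a constant }H_j\in2\pi\mathbb Z,
\]
where $\Arg$ is the principal value. If $i<j$ are consecutive elements of $J$, put $\xi_j=H_j-H_i$. For all other $j$, put $\xi_j=0$.

For consecutive $i<j$ in $J$, a piece of the blue arm inside $A(4r_j,2r_i)$ joins an inner circuit at scale $i$ to an outer circuit at scale $j$. Then $\xi_j$ is the winding number of this piece minus the increment of $\Arg(z/\ii)$ between its ends. Both quantities change sign under $z\mapsto-\bar z$. For $k\in J$, the map $\sigma_k$ reflects $A(4r_j,2r_i)$ if $k\le i$ and fixes it if $k\ge j$. So $\sigma_k$ replaces $\xi_j$ by $-\xi_j$ for $j>k$ and preserves $\xi_j$ for $j\le k$.

By Lemma \ref{inv}, conditionally on $J$, the maps $\sigma_k$ with $k\in J$ preserve $\bP$. Their compositions realize every change of signs of $(\xi_j)$.

\emph{Comparison with $\gamma$.} Let $u(t)\in\mathcal C$ be the site on the right of $\gamma$ at time $t\le T$. Then
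\[
\theta(\gamma[s,t])=\varphi(u(t))-\varphi(u(s))+O(1).
\]
Let $j\in J$. The simple curve $\gamma$ can cross an outer circuit at scale $j$ at only two places. So after entering the circuit, it stays inside until time $T$. Between its entrance and $\tau_j$, the site $u(t)$ starts on the blue arc and moves in $A(2r_j,5r_j)$ without meeting the yellow crossing in $\Lambda_-$. Therefore $\varphi(u(\tau_j))=H_j+O(1)$. It follows that $X_j-X_i=S_j-S_i+O(1)$ for all $i,j\in J$.

For $0\le j\le n$, let $j^-\le j<j^+$ be consecutive elements of $J\cup\{0,n+1\}$. Let $W_j$ be the oscillation of the argument along $\gamma[\tau_{j^-},\tau_{j^+}]$. Then
\[
|X_j-S_j|\le W_0+W_j+C,\qquad |X_{j+1}-X_j|\le W_j .
\]
Since $X_{n+1}=\theta_\eta$, all three bounds in the proposition follow once $\|W_j\|_4\le C$.

\emph{Moments.} For $0\le k<n$, let $N_k$ be the maximal number of disjoint blue paths in $\D^\eta$ that start within $\eta$ of the segment $-\ii[\rho_{k+1},\rho_k]$ and reach distance $\rho_{k+1}/2$ from it. Put $N_k=0$ for other $k$. RSW gives $P[N_k\ge1]\le1-c$, so BK and (\ref{dom}) give $\bP[N_k\ge t]\le Ce^{-ct}$.

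A self-avoiding blue path with winding number $w$ contains at least $|w|/2\pi-2$ disjoint subpaths from the negative imaginary axis to the real axis. Only $O(1)$ of them can start in $\D_{\rho_n}$. Now any two of the sites $u(t)$, $\tau_{j^-}\le t\le\tau_{j^+}$, are joined by a self-avoiding path of such sites, and its winding number is the increment of $\varphi$. These sites lie in $\D_{2\rho_{j^-}}$, and they lie outside $\D_{\rho_{j^+}/2}$ if $j^+\le n$. Hence
\[
W_j\le C+C\sum_k N_k\,\mathbf 1\{j^--1\le k\le j^+\}.
\]
By (\ref{gap}), the $k$-th indicator equals $1$ with probability at most $Ce^{-c|k-j|}$. The Minkowski and Cauchy--Schwarz inequalities now give $\|W_j\|_4\le C$.
\end{proof}

\section{Winding numbers}\label{s4}

\subsection{Winding for SLE$_6$}\label{s41}

In this subsection, $\gamma$ is chordal SLE$_6$ from $1$ to $-1$ in $\D$, and $P$ is its law. Let $D_t$ be the component of $\D\setminus\gamma[0,t]$ containing $0$, and let $g_t:D_t\to\D$ be conformal with $g_t(0)=0$ and $g_t'(0)>0$. Parametrize $\gamma$ so that $g_t'(0)=e^t$ until the time $\zeta$ at which $0$ is disconnected from $-1$. After $\zeta$ the curve comes no closer to $0$. The Schwarz and Koebe estimates give
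\begin{equation}\label{koebe}
e^{-t}/4\le\dist(0,\gamma[0,t])\le e^{-t},\qquad t\le\zeta .
\end{equation}

Write $g_t(\gamma(t))=e^{\ii U_t}$ and $g_t(-1)=e^{\ii V_t}$, with $U_0=0$ and $V_0=\pi$, and put $\Theta=V-U$. By locality and the radial Loewner equation,
\[
dV_t=\cot(\Theta_t/2)\,dt,\qquad d\Theta_t=\cot(\Theta_t/2)\,dt+\sqrt6\,dB_t ,
\]
where $B$ is a standard Brownian motion and $\zeta$ is the exit time of $\Theta$ from $(0,2\pi)$.

For any curve $\lambda$, we call $t$ a \emph{record time at radius $a$} if $|\lambda(t)|=\min_{s\le t}|\lambda(s)|=a$.

\begin{lemma}\label{det}
If $t<\zeta$ is a record time of $\gamma$ at a radius $a<1$, then $|\theta(\gamma[0,t])-(V_t-\pi)|\le3\pi$.
\end{lemma}

\begin{proof}
Let $\psi$ be the branch of $\arg(g_t(z)/z)$ on $D_t\cup\{-1\}$ that vanishes at $0$. By continuity in $t$, we have $\psi(-1)=V_t-\pi$. Let $\mu$ be harmonic measure on $\partial D_t$ seen from $0$. The formula for the Green's function of $D_t$ gives $\log|g_t(z)/z|=-\int\log|w-z|\,\mu(dw)$. Since $|w|\ge a$ on $\partial D_t$, taking harmonic conjugates yields
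\[
\psi(z)=-\int\Arg(1-z/w)\,\mu(dw),\qquad |z|<a .
\]
Thus $|\psi|\le\pi/2$ on $D_t\cap\overline{\D}_a$.

Follow the preimage under $g_t$ of the radius $[e^{\ii V_t},0]$, from $-1$ to its first point $z$ of modulus $a$. The argument of $g_t$ is constant along this curve, so its winding number is $\psi(-1)-\psi(z)$. This curve and $\gamma[0,t]$ are disjoint, and both cross $A(a,1)$. So their winding numbers differ by at most $2\pi$.
\end{proof}

Fix $a\in(0,1)$, $\delta>0$ and an integer $m\ge1$. Put $a_i=100^{-mi}a$ and $\epsilon=a_m/100$. Let $\mathcal B(a,m,\delta)$ be the set of curves $\lambda$ in $\overline\D$ that meet $\overline\D_\epsilon$ and have record times $t_0,\dots,t_m$ at radii $a_0,\dots,a_m$ such that
\[
\bigg|\frac1m\Big(\sum_{i=1}^m\theta(\lambda[t_{i-1},t_i])^2\Big)^{1/2}-\sqrt v\bigg|\ge\delta .
\]
This set is closed. Indeed, under uniform convergence, limits of record times are record times, and the winding numbers between them converge.

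\begin{lemma}\label{sle}
We have
\[
P[\gamma\text{ meets }\D_\epsilon]\ge\epsilon^{1/4}
\qquad\text{and}\qquad
P[\gamma\in\mathcal B(a,m,\delta)]\le\frac{C\epsilon^{1/4}}{\delta^2m}.
\]
\end{lemma}

\begin{proof}
The generator of $\Theta$ is $\mathcal L=3\partial_x^2+\cot(x/2)\partial_x$. For $f(x)=\sin^{1/3}(x/2)$, differentiation gives
\[
\mathcal Lf=-\frac f4,\qquad
\mathcal L\Big(f-\frac{f^2}4\Big)=-\frac f4+\frac{f^2}8-\frac{\cos^2(x/2)}{24f^4}\le-\frac1{24}.
\]
By the first identity, $M_t=e^{t/4}f(\Theta_t)\mathbf 1\{t<\zeta\}$ is a martingale with $M_0=1$. Hence $P[\zeta>t]\ge e^{-t/4}$, and (\ref{koebe}) gives the first claim. By the second identity, when $\Theta_0=x$ we have
\begin{equation}\label{survive}
P_x[\zeta\ge1]\le E_x[\zeta]\le24f(x).
\end{equation}

Put $s_i=\log(1/a_i)$ and $s=s_m$, and define $dQ=M_s\,dP$ on events up to time $s$. By Girsanov's theorem, $d\Theta_t=2\cot(\Theta_t/2)\,dt+\sqrt6\,d\widetilde B_t$ for a $Q$-Brownian motion $\widetilde B$. Therefore
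\[
Z_t:=V_t-\tfrac12\Theta_t=Z_0-\tfrac{\sqrt6}2\,\widetilde B_t
\]
is, under $Q$, a Brownian motion with variance $3/2$ per unit time.

Suppose that $\gamma\in\mathcal B(a,m,\delta)$. By (\ref{koebe}), $\zeta\ge s+1$ and $t_i\in[s_i-\log4,s_i]$. Let $O_i$ be the oscillation of $Z$ on $[s_i-\log4,s_i]\cap[0,s]$. Lemma \ref{det} gives
\[
|\theta(\gamma[t_{i-1},t_i])-(Z_{s_i}-Z_{s_{i-1}})|\le C+O_{i-1}+O_i .
\]
By the triangle inequality in $\mathbb R^m$, it follows that $Y\ge\delta$, where
\[
Y=\bigg|\frac1m\Big(\sum_{i=1}^m(Z_{s_i}-Z_{s_{i-1}})^2\Big)^{1/2}-\sqrt v\bigg|
+\frac1m\Big(\sum_{i=1}^m(C+O_{i-1}+O_i)^2\Big)^{1/2}.
\]
Under $Q$, the $m$ increments of $Z$ are independent $N(0,mv)$ variables and the $O_i$ have bounded second moments. So $E_Q[Y^2]\le C/m$. Using the Markov property at time $s$ and (\ref{survive}),
\[
P[\gamma\in\mathcal B(a,m,\delta)]\le24\,E[f(\Theta_s);\,\zeta>s,\,Y\ge\delta]
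=24e^{-s/4}Q[Y\ge\delta]\le\frac{C\epsilon^{1/4}}{\delta^2m}.\qedhere
\]
\end{proof}

\subsection{From SLE$_6$ to the discrete exploration}

We return to the lattice. For fixed $m$, let $\Delta_jX\in\mathbb R^m$ be the vector with entries $X_{j+im}-X_{j+(i-1)m}$, $1\le i\le m$. Define $\Delta_jS$ in the same way, and write $|\cdot|$ for the Euclidean norm.

\begin{lemma}\label{transfer}
For every $m\ge1$ and $\delta>0$,
\[
\limsup_{\eta\to0}\ \max_{\sqrt n\le j\le n-\sqrt n}
\bP\Big[\,\big|\,|\Delta_jX|/m-\sqrt v\,\big|\ge\delta\Big]
\le Ce^{-c\sqrt m}+\frac{C}{\delta^2\sqrt m}.
\]
\end{lemma}

\begin{proof}
By (\ref{gap}), except with probability $Ce^{-c\sqrt m}$ there is a mirror scale $i$ with $1\le j-i\le\lceil\sqrt m\rceil$. Fix a deterministic $i$ in this range. Let $\gamma_i$ be the exploration path of $\D_{\rho_i}$ from $\rho_i$ to $-\rho_i$, built from the same colors as $\gamma$.

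If $i\in J$, the crossings in (M2) join the two arcs of an inner circuit to the blue and yellow boundaries of $\D_{\rho_i}$. So $\gamma_i$ enters this circuit. On $\cA$, so does $\gamma$. Only one entrance has blue on its right, so the two paths coincide from there until they touch the hexagon at $0$. Thus, on $\cA\cap\{i\in J\}$, the event in the lemma implies
\[
F_i=\{\gamma_i/\rho_i\in\mathcal B(100^{i-j},m,\delta)\}.
\]

Let $\epsilon=100^{i-j-m^2-1}$ be the radius attached to this set of curves. For small $\eta$, the event $F_i$ is determined by the sites in $A(\epsilon\rho_i/2,\rho_i)$. Moreover, if $\gamma_i$ meets $\D_{\epsilon\rho_i}$, then both colors cross $A(2\epsilon\rho_i,\rho_i/2)$. By (\ref{dom}) and quasi-multiplicativity,
\[
\bP[F_i]\le\frac{C\,P[F_i]}{P[\gamma_i/\rho_i\text{ meets }\D_\epsilon]}.
\]
Under $P$, the curve $\gamma_i/\rho_i$ is the exploration path of $\D$ with mesh $\eta/\rho_i\le100^{-\sqrt n}$. The numerator concerns a closed set of curves and the denominator an open set. So convergence to SLE$_6$ and Lemma \ref{sle} bound the upper limit of the right side by $C/(\delta^2m)$. It remains to sum over the $\lceil\sqrt m\rceil$ values of $j-i$.
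\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that
\begin{equation}\label{lln}
\frac1n\sum_{k=1}^n\xi_k^2\longrightarrow v\quad\text{in }L^1(\bP)\text{ as }\eta\to0 .
\end{equation}
Proposition \ref{signs} gives $\bE|\Delta_jX-\Delta_jS|^2\le Cm$. By sign invariance, a sum of $m$ of the $\xi_k$ has fourth moment at most $Cm^2$, so $\bE(|\Delta_jS|/m)^4\le C$. Together with Lemma \ref{transfer}, these two bounds show that
\[
e_m:=\limsup_{\eta\to0}\ \max_{\sqrt n\le j\le n-\sqrt n}\bE\,\big|\,|\Delta_jS|^2/m^2-v\,\big|
\]
tends to $0$ as $m\to\infty$.

Fix $m$, and sum $|\Delta_jS|^2$ over the multiples $j$ of $m^2$ in $[\sqrt n,n-\sqrt n]$. When the squares are expanded, the diagonal terms are all but $O(\sqrt n)$ of the $\xi_k^2$. There are also $O(nm)$ cross terms $2\xi_k\xi_l$ with $k<l$. These are orthogonal by sign invariance, so their sum has $L^2$ norm $O(\sqrt{nm})$. Hence the upper limit of $\bE|n^{-1}\sum_k\xi_k^2-v|$ is at most $e_m$. Letting $m\to\infty$ proves (\ref{lln}).

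By sign invariance and (\ref{lln}), we have $\bE S_n=0$ and $\bE S_n^2=\bE\sum_k\xi_k^2=(v+o(1))n$. Averaging over the signs and using $|\cos y-e^{-y^2/2}|\le Cy^4$, we also get
\[
\bE\,e^{\ii tS_n/\sqrt n}=\bE\prod_{k=1}^n\cos\frac{t\xi_k}{\sqrt n}
=\bE\exp\Big(-\frac{t^2}{2n}\sum_{k=1}^n\xi_k^2\Big)+O\Big(\frac{t^4}n\Big)
\longrightarrow e^{-vt^2/2}.
\]
Since $\|\theta_\eta-S_n\|_2\le C$, both assertions follow from (\ref{nv}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $R=R(\eta)\ge1$ be arbitrary, and replace $\cA$ by $\cA_2(\eta,R)$ in the definition of $\bP$. Let $\gamma$ now be an interface in $\D^\eta$ from $\partial\D^\eta$ to the hexagon at $0$, with blue on its right, selected using only the colors in $\D^\eta$. Let $\mathcal C$ be the blue cluster in $\D^\eta$ on its right. A blue arm, oriented inward, is disjoint from $\gamma$, so its winding number is $\theta(\gamma)+O(1)$. It is therefore enough to treat $\theta(\gamma)$.

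Quasi-multiplicativity again gives (\ref{dom}), uniformly in $R$. Once (\ref{gap}) is known, the proofs of Lemma \ref{inv}, Proposition \ref{signs}, Lemma \ref{transfer} and Theorem \ref{main} apply without change. So we only have to check (\ref{gap}).

Suppose that $F$ is determined by the sites outside $\D_{50r_j}$ and guarantees a 2-circuit in $\D\setminus\D_{50r_j}$. Fix a configuration of these sites in $F$, and fix such a circuit. Then $\cA_2(\eta,R)$ is either impossible, or it is the event that both arcs of the circuit are joined to the origin. The proof of Lemma \ref{frequent}, with the interior of the circuit in place of $\D^\eta$, gives $\bP[F\cap\{j\in J\}]\ge c\,\bP[F]$.

Next, if an annulus is crossed by exactly one blue cluster and exactly one yellow cluster, then it contains a 2-circuit. To find one, choose an edge on each of the two crossing interfaces, and join the sites beside these edges within the two clusters. So an annulus that is crossed by both colors and has no 2-circuit has four alternating crossings. Reimer's inequality and (\ref{dom}) give
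\[
\bP[A(a,b)\text{ contains no 2-circuit}]\le C\alpha(a,b)\le C(a/b)^c .
\]
Given $k$ consecutive scales, apply this bound to the annulus spanned by the first half of them, and apply the previous paragraph successively to the remaining ones. This yields (\ref{gap}).

Taking $R=1$ proves the first case of the corollary. For fixed $\eta$, the variable $\theta(\gamma)$ depends on finitely many sites, so its law and moments converge as $R\to\infty$ to those under $\nu_2^\eta$. Letting $R(\eta)$ grow fast enough proves the second case.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aru} J. Aru, KPZ relation does not hold for the level lines and the SLE$_\kappa$ flow lines of the Gaussian free field, arXiv:1312.1324.

\bibitem{BN} V. Beffara and P. Nolin, On monochromatic arm exponents for 2D critical percolation, \emph{Ann. Probab.} 39 (2011), 1286--1304.

\bibitem{Be} S. M. Berman, Sign-invariant random variables and stochastic processes with sign-invariant increments, \emph{Trans. Amer. Math. Soc.} 119 (1965), 216--243.

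\bibitem{CN} F. Camia and C. M. Newman, Critical percolation exploration path and SLE$_6$: a proof of convergence, \emph{Probab. Theory Related Fields} 139 (2007), 473--519.

\bibitem{DS} M. Damron and A. Sapozhnikov, Outlets of 2D invasion percolation and multiple-armed incipient infinite clusters, \emph{Probab. Theory Related Fields} 150 (2011), 257--294.

\bibitem{GPS} C. Garban, G. Pete and O. Schramm, Pivotal, cluster, and interface measures for critical planar percolation, \emph{J. Amer. Math. Soc.} 26 (2013), 939--1024.

\bibitem{GMM} L. Gassmann, I. Manolescu and M. Mohanarangan, Generic arm separation for planar percolation models, arXiv:2611.26458.

\bibitem{Gr} G. Grimmett, \emph{Percolation}, 2nd ed., Springer, 1999.

\bibitem{Ke} H. Kesten, Scaling relations for 2D-percolation, \emph{Comm. Math. Phys.} 109 (1987), 109--156.

\bibitem{LSW} G. F. Lawler, O. Schramm and W. Werner, Values of Brownian intersection exponents, II: Plane exponents, \emph{Acta Math.} 187 (2001), 275--308.

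\bibitem{No} P. Nolin, Near-critical percolation in two dimensions, \emph{Electron. J. Probab.} 13 (2008), 1562--1623.

\bibitem{Sch} O. Schramm, Scaling limits of loop-erased random walks and uniform spanning trees, \emph{Israel J. Math.} 118 (2000), 221--288.

\bibitem{Sm} S. Smirnov, Critical percolation in the plane: conformal invariance, Cardy's formula, scaling limits, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 333 (2001), 239--244.

\bibitem{WW} B. Wieland and D. B. Wilson, Winding angle variance of Fortuin--Kasteleyn contours, \emph{Phys. Rev. E} 68 (2003), 056101.

\bibitem{Y1} C.-L. Yao, A CLT for winding angles of the arms for critical planar percolation, \emph{Electron. J. Probab.} 18 (2013), no. 85, 1--20.

\bibitem{Y2} C.-L. Yao, Multi-arm incipient infinite clusters in 2D: scaling limits and winding numbers, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018), no. 4; arXiv:1510.02540.

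\bibitem{Zh} W. Zhou, SLE$_6$ and 2-d critical bond percolation on the square lattice, arXiv:2409.03235.

\end{thebibliography}

\end{document}
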